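\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\assoc}{\mathrm{Assoc}\mathcal{BC}(w)}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}

\title[Cyclic vectors in $\Po^t(\mu)$]{Weighted Korenblum-Roberts theory\\ for unbounded functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

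\begin{document}

\begin{abstract}
Malman has characterized the cyclic singular inner functions in the analytic spaces $\Po^t(\mu)$ with $d\mu=dA_\alpha+w\,dm$, where $w$ is an arbitrary weight on the unit circle. We characterize all cyclic vectors of these spaces, for $0<t<\infty$, by one identity between solutions of Liouville's equation with boundary data determined by $w$. If $w\neq0$, we classify all shift invariant subspaces. Both results allow non-radial weights in the disk. For functions in $L^s(\mu)$ with $s>t$, we show that Malman's criterion in terms of associated Beurling-Carleson sets remains valid once the singular measure is suitably defined. The proofs rest on a description of invariant subspaces by a growth condition, which for $t>1$ holds without any structural assumption on $\mu$. Finally, we show that the Liouville criterion does not extend to rapidly decreasing radial weights. For such weights, cyclicity of $f^{1/t}$ in $\Po^t(\mu)$ can change at any prescribed value of $t$.
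\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $\mu$ be a finite positive Borel measure on the closure of the unit disk $\D$, and let $0<t<\infty$. We write $\Po^t(\mu)$ for the closure of the analytic polynomials in $L^t(\mu)$, and $\|\cdot\|$ for its norm or quasi-norm. We call $\Po^t(\mu)$ a \emph{space of analytic functions} if the evaluations at points of $\D$ are locally uniformly bounded, and each element is determined by the analytic function which it induces in $\D$. An \emph{invariant subspace} is a closed subspace stable under multiplication by $z$. The smallest one containing $f$ is denoted by $[f]$, and $f$ is \emph{cyclic} if $[f]=\Po^t(\mu)$.

Let $dA$ and $dm$ be the normalized Lebesgue measures on $\D$ and on $\T=\partial\D$. Put $|S|=m(S)$ and $\rho(z)=1-|z|^2$. In \cite{Malman}, Malman studied the measures
\begin{equation}\label{E:Mu}
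d\mu=dA_\alpha+w\,dm,\qquad dA_\alpha=\rho^\alpha dA,\quad \alpha>-1,
\end{equation}
where $0\leq w\in L^1(dm)$. He introduced the family $\assoc$ of \emph{associated Beurling-Carleson sets}. These are the closed sets $E\subset\T$ for which
\[
\sum_\ell|\ell|\log\frac e{|\ell|}<\infty,\qquad \int_E\log w\,dm>-\infty,
\]
where $\ell$ runs through the components of $\T\setminus E$. He proved that $\Po^t(\mu)$ is a space of analytic functions exactly when $w$ is carried by a countable union of such sets. His main theorem extends that of Korenblum \cite{Kor81} and Roberts \cite{Roberts}, which is the case $w=0$.

\begin{thm*}[\textbf{Malman}]
Let $\mu$ be as in \eqref{E:Mu}, with $\Po^t(\mu)$ a space of analytic functions. The singular inner function $S_\nu$ with singular measure $\nu$ is cyclic if and only if $\nu(E)=0$ for all $E\in\assoc$.
\end{thm*}

\subsection{Research questions}
From this theorem Malman obtains $[f]$ for bounded $f$, and the cyclic vectors in the Nevanlinna class. He leaves open the extension to the functions of moderate growth treated by Korenblum in \cite{Kor75,Kor77}, and notes that the problem for general $f$ is open even in the Bergman space. We consider three questions.

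\begin{question} Which functions in $\Po^t(\mu)$, bounded or not, are cyclic? \end{question}
\begin{question} What are all the invariant subspaces of $\Po^t(\mu)$? \end{question}
\begin{question} How much do the answers depend on the form \eqref{E:Mu}? \end{question}

\subsection{Potentials associated to a measure}\label{S:Defs}
We put $\Delta=\partial\bar\partial$ and identify a function $\phi$ with the measure $\phi\,dA$, so that $\Delta\log|z|^2=\delta_0$. The Poisson kernel is $P_z(\zeta)$, the Poisson integral is $P[\,\cdot\,]$, and
\[
b_a(z)=\frac{a-z}{1-\bar az},\qquad G[\tau](z)=\int_\D\log\frac1{|b_a(z)|^2}\,d\tau(a).
\]
Subharmonic functions are never identically $-\infty$.

We call a finite measure $d\mu=v\,dA+w\,dm$ \emph{admissible} if
\begin{equation}\label{E:Adm}
\log(v\rho^{1-\kappa})\text{ is subharmonic in $\D$ for some }\kappa\geq2 .
\end{equation}
The measures \eqref{E:Mu} are admissible. If $\mu$ is admissible and $0\neq f\in\Po^t(\mu)$, then so is $|f|^t\mu$, with the same $\kappa$.

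Put $q=v/\rho$. We show in Lemma~\ref{L:Basic} that for $\epsilon>0$ the equation
\begin{equation}\label{E:Ueps}
U=-P[\log(w+\epsilon)]-G[qe^{U}]
\end{equation}
has a unique solution $U^\epsilon_\mu$, and that these solutions increase to a finite limit $U_\mu$ as $\epsilon\downarrow0$. Informally, $U_\mu$ solves Liouville's equation $\Delta U=qe^U$ with boundary values $\log(1/w)$, which may be infinite. The \emph{inner potential} of a non-zero $f\in\Po^t(\mu)$ is
\[
\Psi_f:=t\log|f|+U_{|f|^t\mu}.
\]
The name comes from the degenerate case $v=0$, $w=1$, in which $e^{\Psi_f/t}$ is the modulus of the inner factor of $f$.

We also need a singular measure for unbounded functions. Let $\mu$ be as in \eqref{E:Mu}, and let $f\in\Po^t(\mu)$ have no zeros in $\D$. By \cite{Kor75}, $\log|f|$ is the Poisson integral of a premeasure $\sigma_f$ (see Section~\ref{S:Prem}). We define
\begin{equation}\label{E:Nuf}
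\nu_f(E):=\sum_\ell\sigma_f(\ell)+\int_E\log|f|\,dm-\log|f(0)|,\qquad E\in\assoc .
\end{equation}
For $f=S_\nu$ we have $\sigma_f=-\nu$, and therefore $\nu_f(E)=\nu(E)$.

\subsection{Main results}
The first theorem needs no structure of $\mu$. Put
\[
K_z(\xi)=\frac{\rho(z)}{(\xi-z)(1-\bar z\xi)},\qquad R_n=\{z:1-2/n<|z|<1-1/n\},
\]
and attach to an invariant subspace $\M$ the weighted Christoffel function
\[
\Lambda_\M(z)=\inf\Big\{\int|h|^t|K_z|\,d\mu: h\in\M,\ h(z)=1\Big\}.
\]

\begin{mainthm}\label{T:General}
Let $1<t<\infty$, and let $\mu$ be any measure for which $\Po^t(\mu)$ is a space of analytic functions. Let $\M\neq\{0\}$ be an invariant subspace, and assume that $\M$ is singly generated or that $\mu(\T)>0$. Then $g\in\Po^t(\mu)$ belongs to $\M$ if and only if it vanishes at the common zeros of $\M$, with multiplicities, and
\[
\liminf_{n\to\infty}\ n\int_{R_n}|g|^t\Lambda_\M\,dA<\infty .
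\]
In particular, $f$ is cyclic if and only if it has no zeros and the averages of $\Lambda_{[f]}$ over $R_n$ do not tend to infinity.
\end{mainthm}

Only the order of magnitude of $\Lambda_\M$ matters here. For admissible measures we estimate it by the inner potential, and obtain our main result.

\begin{mainthm}\label{T:Main}
Let $0<t<\infty$, and let $\mu$ be admissible, with $\Po^t(\mu)$ a space of analytic functions. For non-zero $f,g\in\Po^t(\mu)$ the following are equivalent:
\begin{enumerate}[(i)]
\item $g\in[f]$,
\item $\Psi_g\leq\Psi_f$ in $\D$,
\item $g/f$ is analytic and $\displaystyle\sup_{0<r<1}\int_\T|g(r\zeta)|^te^{-\Psi_f(r\zeta)}dm(\zeta)<\infty$.
\end{enumerate}
The function $f$ is cyclic if and only if
\begin{equation}\label{E:Outer}
t\log|f(0)|=U_\mu(0)-U_{|f|^t\mu}(0).
\end{equation}
\end{mainthm}

When $v=0$ and $w=1$, the identity \eqref{E:Outer} becomes Beurling's definition of an outer function. It involves $f$ and $t$ only through $|f|^t$, which has the following consequence.

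\begin{cor*}
Let $\mu$ be admissible, and let $\Po^t(\mu)$ and $\Po^s(\mu)$ be spaces of analytic functions. A zero-free $f\in\Po^t(\mu)$ is cyclic if and only if $f^{t/s}$ is a cyclic vector of $\Po^s(\mu)$.
\end{cor*}

If $f$ has slightly better integrability, the associated sets decide the matter. The next theorem contains Malman's, and is the extension to Korenblum's setting mentioned above.

\begin{mainthm}\label{T:Sets}
Let $0<t<s<\infty$, and let $\mu$ be as in \eqref{E:Mu}, with $\Po^t(\mu)$ a space of analytic functions. A function $f\in\Po^t(\mu)\cap L^s(\mu)$ is cyclic in $\Po^t(\mu)$ if and only if it has no zeros in $\D$ and
\[
\nu_f(E)=0,\qquad E\in\assoc .
\]
The conditions are necessary for every $f\in\Po^t(\mu)$.
\end{mainthm}

To answer the second question, we describe the inner potentials intrinsically. Call a subharmonic function $\Psi$ in $\D$ \emph{$(\mu,t)$-inner} if it has the following properties.
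\begin{itemize}
\item[(I1)] $\Delta\Psi=qe^\Psi+\frac t2\sum_k\delta_{a_k}$ for a sequence $\{a_k\}_k$ without accumulation points in $\D$. The sequence may be finite or empty, and may have repetitions.
\item[(I2)] $\Psi\leq U_\mu$.
\item[(I3)] For almost every $\zeta$ with $w(\zeta)>0$, we have $e^{-\Psi(r\zeta)}\to w(\zeta)$ as $r\to1$.
\item[(I4)] For almost every $\zeta$ with $w(\zeta)=0$, we have $\int_\D P_z(\zeta)e^{\Psi(z)}d\mu(z)=\infty$.
\end{itemize}

\begin{mainthm}\label{T:Lattice}
In the setting of Theorem~\ref{T:Main}, assume that $\mu(\T)>0$. Then every invariant subspace of $\Po^t(\mu)$ is singly generated, and $[f]\mapsto\Psi_f$ is an order isomorphism from the set of non-zero invariant subspaces onto the set of $(\mu,t)$-inner functions.
\end{mainthm}

It is natural to hope that Theorem~\ref{T:Main} holds for all radial weights. This is false, and for the following weights no criterion in terms of $|f|^t$ alone can exist.

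\begin{mainthm}\label{T:Counter}
Let $\gamma>0$, $t_0>0$ and $v(z)=\exp\big(-(\log\frac1{|z|})^{-\gamma}\big)$. There is a zero-free analytic $f\in L^1(v\,dA)$ such that $f^{1/t}$ is cyclic in $\Po^t(v\,dA)$ for every $t<t_0$, and for no $t>t_0$.
\end{mainthm}

For $\gamma<1$ this weight is comparable to $\exp(-(1-|z|)^{-\gamma})$, which corresponds to the gauge $x^{1-\gamma}$ in \cite{Malman}.

\subsection{Related results and comments}

\subsubsection{Bergman spaces}
For $\mu=dA$, Theorem~\ref{T:Sets} is due to Korenblum \cite{Kor77} and Brown and Korenblum \cite{BK}; see also \cite[Chapter 7]{HKZ}. Sufficiency fails for $s=t$, since Borichev and Hedenmalm \cite{BH} constructed invertible non-cyclic functions in the Bergman spaces. Aleman, Richter and Sundberg \cite{ARS96} showed that cyclicity in the Bergman space is equivalent to being outer in Korenblum's sense of domination. That condition quantifies over all functions in the space and all polynomials.

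\subsubsection{The work of Ivrii}
Liouville's equation was used by Kraus \cite{Kraus} to study zero sets of $A^2_1=\Po^2(dA_1)$. For this space, $U_{|f|^2\mu}$ is, up to normalization, the \emph{canonical solution} of Ivrii \cite{Ivrii1}. Our definition and Lemma~\ref{L:Basic} are adapted from his, as is the idea of the implication (i)$\Rightarrow$(ii) in Theorem~\ref{T:Main}. In \cite{Ivrii2} it is shown that the singly generated subspaces of $A^2_1$ correspond bijectively to inner functions modulo automorphisms of $\D$. This is the closest predecessor of Theorems~\ref{T:Main} and~\ref{T:Lattice}. It concerns the case $t=2$, $\alpha=1$, $w=0$, in which solutions are given by Liouville's explicit formula. No such formula is available to us.

\subsubsection{Origin of other ideas}
Theorem~\ref{T:General} is in the spirit of Mergelyan's solution of the Bernstein approximation problem \cite{Mergelyan}. Its proof uses Cauchy transforms of annihilating measures, as do \cite{Thomson,ARS09}. Our removal of zeros is a variant of the products of Horowitz \cite{Horowitz} and Korenblum \cite{Kor75}, and Lemma~\ref{L:Jones} is the damping argument of Jones \cite{Jones}. Functions of maximal growth on sparse sets, which we use for Theorem~\ref{T:Counter}, come from \cite{BH,BHV}.

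\subsubsection{What is not proved}
For general measures we do not treat $t\leq1$. We also do not decide whether Theorem~\ref{T:Main} holds for radial weights lying between the admissible ones and those of Theorem~\ref{T:Counter}.

\subsection{Outline of the paper}
Section~\ref{S:Glue} contains a gluing lemma and the proof of Theorem~\ref{T:General}. In Section~\ref{S:Liouville} we study $U_\mu$ and construct the functions to be glued. Theorems~\ref{T:Main}, \ref{T:Sets}, \ref{T:Lattice} and~\ref{T:Counter} are proved in Sections~\ref{S:Cyc}, \ref{S:Sets}, \ref{S:Lattice} and~\ref{S:Counter}, respectively.

\section{Gluing inside an invariant subspace}\label{S:Glue}

\subsection{The division property}
A space $\M$ of analytic functions has the \emph{division property} if $h/(z-a)\in\M$ whenever $h\in\M$ vanishes at $a\in\D$ to a higher order than some other member of $\M$.

We use the following theorem of Aleman, Richter and Sundberg \cite{ARS09}. Let $1\leq t<\infty$ and $\mu(\T)>0$. Suppose that $\D$ is the set of analytic bounded point evaluations of $\Po^t(\mu)$, and that the space contains no non-trivial characteristic functions. Then $\mu|\T\ll m$, every $f$ in the space has non-tangential limit $f(\zeta)$ at $\mu$-almost every $\zeta\in\T$, and $\dim\M/z\M=1$ for every invariant subspace $\M\ne\{0\}$. Both hypotheses on the space hold if it is a space of analytic functions.

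\begin{lem}\label{L:ARS}
Let $0<t<\infty$, and let $\Po^t(\mu)$ be a space of analytic functions.
\begin{enumerate}[(i)]
\item A non-zero $f\in\Po^t(\mu)$ has non-tangential limit $f(\zeta)\neq0$ at $\mu$-almost every $\zeta\in\T$.
\item An invariant subspace $\M$ has the division property if it is singly generated, or if $\mu(\T)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $p_nf\to h$ for polynomials $p_n$, and that $h$ vanishes at $a$ to a higher order than $f$. Then $p_n(a)\to0$, and $(p_n-p_n(a))f/(z-a)\to h/(z-a)$. So $[f]$ has the division property, and we may now assume that $\mu(\T)>0$.

Let $t\geq1$. Part (i) follows from the quoted theorem and Privalov's uniqueness theorem. After a M\"obius change of variable, the quoted theorem shows that $(z-a)\M$ has codimension one in $\M$. It therefore equals the proper subspace of functions vanishing at $a$ to more than the minimal order. This is (ii).

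Let $t<1$ and $f,g\in\Po^t(\mu)$. Choose sequences of polynomials converging almost everywhere to $f$ and to $g$, with a common majorant $1\leq\Phi\in L^t(\mu)$. Then $f,g\in\Po^2(\Phi^{t-2}\mu)$. By H\"older's inequality this space embeds continuously in $\Po^t(\mu)$, so it is a space of analytic functions. Apply the case $t=2$ to $f$ and to the invariant subspace generated there by $f$ and $g$.
\end{proof}

\subsection{The gluing lemma}
The functions $k_n(\xi)=n\int_{R_n}|K_z(\xi)|\,dA(z)$ satisfy
\begin{equation}\label{E:kn}
k_n\leq C\ \text{ on }\cD,\qquad k_n\to0\ \text{ pointwise in }\D .
\end{equation}
Indeed, for $z\in R_n$ we have $n\rho(z)\leq4$ and $|1-\bar z\xi|\geq\max(|\xi-z|,1/n)$. The part of $R_n$ within distance $2^j/n$ of $\xi$ has area $O(2^j/n^2)$. Summation over $j\geq0$ gives the first claim, and the second is clear.

\begin{lem}[\textbf{Gluing}]\label{L:Glue}
Let $1<T<\infty$, and let $\lambda$ be a finite measure on $\cD$. Let $\M\neq\{0\}$ be an invariant subspace of $L^T(\lambda)$ which consists of functions analytic in $\D$ and has the division property. Let $g\in L^T(\lambda|\D)$ be analytic and vanish at the common zeros of $\M$, with multiplicities. Suppose that a measurable function $\Lambda$ satisfies
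\[
\inf\Big\{\int|h|^T|K_z|\,d\lambda:h\in\M,\ h(z)=g(z)\Big\}\leq\Lambda(z)
\]
for $dA$-almost every $z$, and that $L:=\liminf_n n\int_{R_n}\Lambda\,dA<\infty$. Then some $h\in\M$ equals $g$ $\lambda$-almost everywhere in $\D$ and satisfies $\int_\T|h|^Td\lambda\leq C_TL$.
\end{lem}

\begin{proof}
Let $\phi\in L^{T'}(\lambda)$ annihilate $\M$, where $T'$ is the conjugate exponent. For $h\in\M$, and for the almost all $z\in\D$ at which $\int|\phi(\xi)||\xi-z|^{-1}d\lambda(\xi)<\infty$, put
\[
\mathcal C_h(z)=\int\frac{h(\xi)\phi(\xi)}{\xi-z}\,d\lambda(\xi)=\int hK_z\phi\,d\lambda .
\]
The integrals agree because $K_z(\xi)=(\xi-z)^{-1}+\bar z(1-\bar z\xi)^{-1}$ and $h/(1-\bar z\xi)\in\M$.

By the division property, $(h_2(z)h_1-h_1(z)h_2)/(\xi-z)\in\M$ for $h_1,h_2\in\M$. Hence $h_2\mathcal C_{h_1}=h_1\mathcal C_{h_2}$, and $\Gamma:=g\,\mathcal C_h/h$ does not depend on $h$. Near any point of $\D$ we can choose $h$ so that $g/h$ is analytic. Thus $\Gamma$ is locally integrable and $\bar\partial\Gamma=-g\phi\lambda$ in $\D$. Choosing instead $h$ with $h(z)=g(z)$, we get from H\"older's inequality that almost everywhere
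\[
|\Gamma(z)|\leq\Lambda(z)^{1/T}\Big(\int|\phi|^{T'}|K_z|\,d\lambda\Big)^{1/T'}.
\]
Take smooth functions $0\leq\chi_n\leq1$, equal to $1$ for $|z|\leq1-2/n$ and to $0$ for $|z|\geq1-1/n$, with $|\bar\partial\chi_n|\leq Cn$. Then
\[
\Big|\int\chi_ng\phi\,d\lambda\Big|=\Big|\int\Gamma\,\bar\partial\chi_n\,dA\Big|
\leq C\Big(n\int_{R_n}\Lambda\,dA\Big)^{1/T}\Big(\int|\phi|^{T'}k_n\,d\lambda\Big)^{1/T'}.
\]
By \eqref{E:kn} and dominated convergence,
\[
\Big|\int_\D g\phi\,d\lambda\Big|\leq CL^{1/T}\|\phi\|_{L^{T'}(\lambda|\T)} .
\]
The Hahn-Banach theorem now gives $g^*\in L^T(\lambda|\T)$, of norm at most $CL^{1/T}$, such that $\int_\D g\phi\,d\lambda+\int_\T g^*\phi\,d\lambda=0$ for every annihilator $\phi$. The function equal to $g$ in $\D$ and to $g^*$ on $\T$ therefore lies in $\M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:General}]
For almost every $z$ we have $K_z\in L^1(\mu)$, and then $\int|h|^t|K_z|\,d\mu$ is continuous in $h\in\M$. Since $\M$ is separable, $\Lambda_\M$ is measurable. If $g\in\M$, then $|g(z)|^t\Lambda_\M(z)\leq\int|g|^t|K_z|\,d\mu$, and necessity follows from \eqref{E:kn}.

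For sufficiency, let $\lambda$ be the sum of $\mu$ and the area measure on $\{|\xi|<1/2\}$. It defines an equivalent norm on $\Po^t(\mu)$. For $|z|>3/4$ we have
\[
\int_{|\xi|<1/2}|h|^t|K_z|\,dA\lesssim\rho(z)\|h\|^t\lesssim\int|h|^t|K_z|\,d\mu ,
\]
because $|K_z|\geq\rho(z)/4$. By Lemma~\ref{L:ARS}, we may apply Lemma~\ref{L:Glue} with $\Lambda=C|g|^t\Lambda_\M$. We obtain $h\in\M$ which equals $g$ on a disk, and so $h=g$.
\end{proof}

\section{Liouville's equation and peak functions}\label{S:Liouville}

In this section $\mu$ is admissible, and constants depend only on $\kappa$. We use two standard facts. The first is Kato's inequality \cite[Proposition 6.9]{Ponce}: if $u,\phi\in L^1_{\rm loc}$ and $\Delta u\geq\phi$, then $\Delta u^+\geq\phi1_{\{u>0\}}$. The second is Littlewood's theorem: a Green potential tends to zero along almost every radius, and its circular means tend to zero. Consequently, a subharmonic function $\psi$ which is bounded above has radial limits almost everywhere, and is majorized by their Poisson integral. We denote these limits also by $\psi$.

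A subharmonic function with area integrable positive part is area integrable. Hence $\log v\in L^1(dA)$, and so is every subharmonic $u$ with $\int e^uv\,dA<\infty$.

\subsection{Basic properties of the potential}
A \emph{subsolution} is a subharmonic function $u$ with $\Delta u\geq qe^u$.

\begin{lem}\label{L:Basic}
Equation \eqref{E:Ueps} has a unique solution $U^\epsilon_\mu$. Moreover:
\begin{enumerate}[(i)]
\item a subsolution $u\leq-P[\log(w+\epsilon)]$ satisfies $u\leq U_\mu^\epsilon$,
\item every subsolution satisfies $qe^u\leq\kappa\rho^{-2}$,
\item as $\epsilon\downarrow0$, the functions $U^\epsilon_\mu$ increase locally uniformly to a solution $U_\mu\in L^1(dA)$ of $\Delta U=qe^U$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $H=-P[\log(w+\epsilon)]\leq\log(1/\epsilon)$. The function $q$ is locally bounded and $\rho q$ is integrable, so $G[q]$ is finite. The map $u\mapsto H-G[qe^u]$ is continuous on $\{u\in L^1(dA):u\leq H\}$. Its range consists of subharmonic functions between $H-G[q]/\epsilon$ and $H$, and is thus relatively compact. Schauder's theorem gives a solution $U^\epsilon_\mu$.

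If $u$ is as in (i), then $(u-U_\mu^\epsilon)^+$ is subharmonic by Kato's inequality. It is majorized by a Green potential, so it vanishes. This proves (i), uniqueness, and monotonicity in $\epsilon$.

Part (ii) is a form of Ahlfors' lemma. For $|z|<r<1$ put $\rho_r=r^2-|z|^2$ and $\phi=u+\log(v\rho^{1-\kappa})+\kappa\log\rho_r$. Since $\kappa\geq2$,
\[
\Delta\phi\geq qe^u-\kappa\rho_r^{-2}\geq(e^\phi-\kappa)\rho_r^{-2}.
\]
So $(\phi-\log\kappa)^+$ is subharmonic with compact support in $\{|z|<r\}$, and vanishes. Let $r\to1$.

By (ii), $U^\epsilon_\mu\leq\log(\kappa/(\rho v))\in L^1(dA)$. For $\epsilon\leq1$ these subharmonic functions, and hence their Laplacians, are therefore locally uniformly bounded. This gives (iii).
\end{proof}

The solutions have locally bounded Laplacians, so they lie in $C^1\cap W^{2,2}_{\rm loc}$ and the chain rule applies to them. For $F\geq0$ in $\D$ we put
\[
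\N_\mu(F)=\int_\D Fv\,dA+\sup_{0<r<1}\int_\T F(r\zeta)e^{-U_\mu(r\zeta)}\,dm(\zeta).
\]

\begin{lem}[\textbf{Majorization}]\label{L:Major}
Let $F=e^\psi$ with $\psi$ subharmonic and bounded above, or let $F=|g|^t$ with $g$ in a space $\Po^t(\mu)$ of analytic functions. Then
\[
Fe^{-U_\mu}\leq P[Fw]+G[Fq],\qquad \N_\mu(F)\leq C\int F\,d\mu .
\]
\end{lem}

\begin{proof}
The second case follows from the first by polynomial approximation. In the first case put $Y=P[e^\psi(w+\epsilon)]+G[e^\psi q]$ and $u=\psi-\log Y$. Then $\Delta u\geq-\Delta Y/Y=qe^u$, and Jensen's inequality gives $u\leq-P[\log(w+\epsilon)]$. Hence $u\leq U_\mu$, and the pointwise bound follows as $\epsilon\to0$.

The circular means of the superharmonic majorant are at most its value at $0$. This value is at most $C\int F\,d\mu$, because the subharmonic function $Fv\rho^{1-\kappa}$ is bounded by $C\int Fv\,dA$ for $|z|\leq1/2$.
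\end{proof}

\subsection{Removing Riesz mass}
The Berezin transform of $u\in L^1(dA)$ is
\[
Bu(z)=\int_\D u\circ b_z\,dA=\int_\D\frac{\rho(z)^2}{|1-\bar z\xi|^4}u(\xi)\,dA(\xi).
\]
If $u$ is subharmonic, Jensen's formula for $u\circ b_z$ gives
\begin{equation}\label{E:Jensen}
Bu(z)-u(z)=\int\beta_a(z)\,d\Delta u(a),\qquad \beta_a:=\log|b_a|^{-2}-1+|b_a|^2 .
\end{equation}
Since $\beta_a\geq\frac12(1-|b_a|^2)^2$, we have $\int\rho^2\,d\Delta u<\infty$. For $u=-\log\rho$ we have $\Delta u=\rho^{-2}$ and $Bu-u=1$.

Define the elementary factors
\[
e_a=c_a\,b_a\exp\Big(\frac{1+|a|^2}2-\bar ab_a\Big),
\]
with $|c_a|=1$ chosen so that $e_a(0)\geq0$. Then $\log|e_a|^2=|b_a-a|^2-\beta_a$. In particular $|e_a|\geq1$ on $\T$, and $\log e_a=O(\rho(a)^2)$ locally uniformly in $\D$ as $|a|\to1$. For a positive measure $\tau$ with $\int\rho^2d\tau<\infty$ we put
\[
\Ac\tau(z)=\int\frac{|z|^2\rho(a)^2}{|1-\bar az|^2}\,d\tau(a),\qquad
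\Sc\tau=\int\log|e_a|^2\,d\tau(a)=\Ac\tau-\int\beta_a\,d\tau(a).
\]
The function $\Sc\tau$ is subharmonic, with $\Delta\Sc\tau=\tau$. By \eqref{E:Jensen},
\begin{align}
u-\Sc\tau&\leq Bu&&\text{if }\tau\leq\Delta u,\label{E:Remove}\\
\Ac\tau-\kappa\leq\Sc\tau&\leq\Ac\tau&&\text{if }\tau\leq\kappa\rho^{-2}.\label{E:SA}
\end{align}
The next lemma shows that the loss in \eqref{E:Remove} is harmless.

\begin{lem}\label{L:Berezin}
For $u\in L^1(dA)$ we have $\N_\mu(e^{Bu})\leq e^\kappa\N_\mu(e^u)$.
\end{lem}

\begin{proof}
By \eqref{E:Adm}, $\log(\rho v)\leq B\log(\rho v)+\kappa$. By \eqref{E:Jensen} and Lemma~\ref{L:Basic}(ii), $BU_\mu\leq U_\mu+\kappa$. Jensen's inequality now gives
\[
\rho ve^{Bu}\leq e^\kappa B(\rho ve^u),\qquad e^{Bu-U_\mu}\leq e^\kappa B(e^{u-U_\mu}).
\]
The operator $B$ is a contraction on $L^1(dA/\rho)$, since
\[
\int_\D\frac{\rho(z)\,dA(z)}{|1-\bar z\xi|^4}=\sum_{n\geq0}\frac{n+1}{n+2}|\xi|^{2n}\leq\frac1{\rho(\xi)} .
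\]
It is positive, fixes constants and commutes with rotations, so it does not increase the supremum of the circular means.
\end{proof}

\subsection{Peak functions}

\begin{lem}\label{L:Jones}
If $0\leq\tau\leq\kappa\rho^{-2}$, and $\psi$ is real, harmonic and continuous on $\cD$, then
\[
\int_{|z|\geq1/2}e^{\psi-\Ac\tau}\rho\,d\tau\leq8\int_\T e^\psi\,dm .
\]
\end{lem}

\begin{proof}
The function $Y_\zeta(r)=\int_{|a|\leq r}P_a(\zeta)\rho(a)\,d\tau(a)$ is continuous and increasing in $r$. Therefore
\[
\int_\D e^{-Y_\zeta(|z|)/8}P_z(\zeta)\rho(z)\,d\tau(z)\leq8 .
\]
Integrate this against $e^{\psi(\zeta)}dm(\zeta)$, and apply Jensen's inequality for the measure $P_z\,dm$. For $|a|\leq|z|$ we have
\[
\int_\T P_aP_z\,dm=\frac{1-|az|^2}{|1-\bar az|^2}\leq\frac{2\rho(a)}{|1-\bar az|^2}.
\]
Hence $\int Y_\zeta(|z|)P_z(\zeta)\,dm(\zeta)\leq8\Ac\tau(z)$ for $|z|\geq1/2$, and the claim follows.
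\end{proof}

Let $\Psi$ be a subsolution, and put $\tau=qe^\Psi$ and $u=\Psi-\Sc\tau$. By Lemma~\ref{L:Basic}(ii) we may apply \eqref{E:SA}, which gives $e^uv\leq e^{\kappa-\Ac\tau}\rho\tau$. Together with Lemma~\ref{L:Jones}, we obtain
\begin{equation}\label{E:Canon}
\Psi-\Ac\tau\leq u\leq\Psi+\kappa,\qquad\int_\D\frac{e^{u(z)}v(z)}{|z|}\,dA(z)\leq C .
\end{equation}

\begin{prop}[\textbf{Peak functions}]\label{P:Peak}
For each $z\in\D$ there is a harmonic function $u_z$, bounded above, such that
\[
u_z(z)=0,\qquad \int e^{u_z}|K_z|\,d\mu\leq Ce^{-U_\mu(z)} .
\]
\end{prop}

\begin{proof}
Let $z=0$. Use \eqref{E:Canon} with $\Psi=U^\epsilon_\mu$, where $\epsilon$ is so small that $\Psi(0)\geq U_\mu(0)-1$. Then $u$ is harmonic and bounded above, $u(0)\geq\Psi(0)$, and $e^uw\leq e^\kappa$ on $\T$. Since $K_0(\xi)=1/\xi$, we may take $u_0=u-u(0)$.

For general $z$, put $d\mu_z=(v\circ b_z)|b_z'|\,dA+(w\circ b_z)\,dm$. Since $\rho\circ b_z=\rho|b_z'|$, this measure is admissible with the same $\kappa$, and $U_{\mu_z}=U_\mu\circ b_z$ by \eqref{E:Ueps}. Moreover,
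\[
\int F\,d\mu_z=\int(F\circ b_z)|b_z'|\,d\mu,\qquad |b_z'/b_z|=|K_z| .
\]
So it suffices to compose the function $u_0$ constructed for $\mu_z$ with $b_z$.
\end{proof}

\section{Cyclicity of arbitrary functions}\label{S:Cyc}

\subsection{The goal}
In this section $\mu$ is admissible and $\Po^t(\mu)$ is a space of analytic functions. A dilation argument shows that invariant subspaces are stable under multiplication by $H^\infty$. If $f\neq0$, then division by $f$ maps $[f]$ isometrically onto $\Po^t(|f|^t\mu)$, which is again a space of analytic functions. Theorem~\ref{T:Main} thus reduces to an intrinsic description of the space itself.

\begin{prop}[\textbf{Description of the space}]\label{P:Space}
An analytic function $g$ belongs to $\Po^t(\mu)$ if and only if $\N_\mu(|g|^t)<\infty$. In that case $\|g\|^t\asymp\N_\mu(|g|^t)$, and
\begin{equation}\label{E:Limsup}
\int_\T|g|^tw\,dm\leq C\limsup_{r\to1}\int_\T|g(r\zeta)|^te^{-U_\mu(r\zeta)}\,dm(\zeta).
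\end{equation}
The constants depend only on $\kappa$ and $t$.
\end{prop}

\subsection{Proof of the description}
The following lemma replaces weak compactness when $t\leq1$.

\begin{lem}\label{L:Dom}
Let $\M\subset\Po^t(\mu)$ be a closed subspace. If $g_n\in\M$, $|g_n|\leq\Phi\in L^t(\mu)$, and $g_n\to g$ locally uniformly in $\D$, then $g\in\M$ and $|g|\leq\Phi$ $\mu$-almost everywhere.
\end{lem}

\begin{proof}
The functions $g_n/\Phi$ are bounded in $L^2(\Phi^t\mu)$. By Mazur's lemma, suitable convex combinations of tails of the sequence $\{g_n\}_n$ converge $\mu$-almost everywhere. They converge in $L^t(\mu)$ by domination.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Space}]
Lemma~\ref{L:Major} gives $\N_\mu(|g|^t)\leq C\|g\|^t$ for $g\in\Po^t(\mu)$. Conversely, let $g\not\equiv0$ and $\N_\mu(|g|^t)<\infty$.

Suppose first that $g$ has no zeros, and let $j$ be the least integer with $T=jt>1$. Apply Lemma~\ref{L:Glue} to $g^{1/j}$ and $\M=\Po^T(\mu)$. The bounded functions
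\[
g^{1/j}(z)\exp\big((u_z+i\tilde u_z)/T\big),
\]
where $\tilde u_z$ is the harmonic conjugate of $u_z$ vanishing at $z$, show that we may take $\Lambda=C|g|^te^{-U_\mu}$. Hence $g^{1/j}\in\Po^T(\mu)$. Taking $j$-th powers, we get $g\in\Po^t(\mu)$ and \eqref{E:Limsup}. Multiplication by a finite Blaschke product extends this to functions with finitely many zeros.

Now let $g$ have infinitely many zeros $a_1,a_2,\ldots$, and put $g_n=g/\prod_{k>n}e_{a_k}$. Then $g_n\to g$ locally uniformly. By \eqref{E:Remove}, $|g_n|^t\leq\exp(B\log|g|^t)$ in $\D$. Lemma~\ref{L:Berezin} and the previous paragraph give $g_n\in\Po^t(\mu)$ and $\|g_n\|^t\leq C\N_\mu(|g|^t)$. On $\T$ the moduli $|g_n|$ increase with $n$. By monotone convergence on $\T$, and the above majorant in $\D$,
\[
\int\sup_n|g_n|^t\,d\mu\leq C\N_\mu(|g|^t).
\]
Lemma~\ref{L:Dom} shows that $g\in\Po^t(\mu)$ and $\|g\|^t\leq C\N_\mu(|g|^t)$. Applying this inequality to $z^kg$ and letting $k\to\infty$, we obtain \eqref{E:Limsup}.
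\end{proof}

The proposition for the measure $|f|^t\mu$, together with Fatou's lemma, gives the following.

\begin{cor}\label{C:Fatou}
If a norm bounded sequence in $[f]$ converges locally uniformly to $g$, then $g\in[f]$.
\end{cor}

\subsection{Proof of the cyclicity criterion}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
Put $\lambda=|f|^t\mu$ and $W=|f|^tw$. Since $|g|^te^{-\Psi_f}=|g/f|^te^{-U_\lambda}$, Proposition~\ref{P:Space} shows that (i) and (iii) are equivalent. If (ii) holds, then
\[
|g/f|^te^{-U_\lambda}\leq\exp(-U_{|g|^t\mu}).
\]
The right-hand side is continuous, and has bounded circular means by Lemma~\ref{L:Major}. So (iii) holds.

Assume (i). For a non-zero polynomial $p$, the function $t\log|p|+U^\epsilon_{|p|^t\lambda}$ is a subsolution for $\lambda$. It is majorized by
\[
P\Big[\log\frac{|p|^t}{|p|^tW+\epsilon}\Big]\leq-P\big[\log(W+\epsilon\|p\|_\infty^{-t})\big],
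\]
and hence by $U_\lambda$. Choose polynomials $p_n$ with $p_nf\to g$, and put $u_n=U^\epsilon_{|p_n|^t\lambda}$. The measures $|p_n|^t\lambda$ converge to $|g|^t\mu$ in total variation, and their densities converge locally uniformly in $\D$. Also $u_n\leq\log(1/\epsilon)$, and $x\mapsto\log(x+\epsilon)$ is Lipschitz for $x\geq0$. By \eqref{E:Ueps}, the $u_n$ and their Laplacians are locally uniformly bounded, and each locally uniform cluster point solves \eqref{E:Ueps} for $|g|^t\mu$. By uniqueness, $u_n\to U^\epsilon_{|g|^t\mu}$. Thus $t\log|g/f|+U^\epsilon_{|g|^t\mu}\leq U_\lambda$, and (ii) follows as $\epsilon\to0$.

In particular, $D:=U_\mu-\Psi_f=\Psi_1-\Psi_f\geq0$, and $f$ is cyclic if and only if $D\equiv0$. Off the zeros of $f$ we have
\[
\Delta D=qe^{U_\mu}(1-e^{-D})\leq\kappa\rho^{-2}D .
\]
By the strong maximum principle, $D\equiv0$ if and only if $D(0)=0$. This is \eqref{E:Outer}.
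\end{proof}

The corollary in the Introduction follows. Indeed, $f^{t/s}\in\Po^s(\mu)$ by Proposition~\ref{P:Space}, and $|f^{t/s}|^s\mu=|f|^t\mu$ by Lemma~\ref{L:ARS}(i).

\section{Singular mass on associated sets}\label{S:Sets}

The goal of this section is Theorem~\ref{T:Sets}, and $\mu$ has the form \eqref{E:Mu}.

\subsection{Premeasures}\label{S:Prem}
Put $h(x)=x\log(e/x)$. A \emph{premeasure} is a finitely additive real function $\sigma$ on the arcs of $\T$, single points included, such that $\sigma(I_n)\to0$ whenever $I_n\downarrow\varnothing$. Smooth functions are integrated against it by parts, using its primitive.

We use Korenblum's representation theorem (\cite{Kor75}, \cite[Chapter 7]{HKZ}). If $u$ is harmonic, $u\leq a\log(e/\rho)$ and $|u(0)|\leq a$, then $u=P[\sigma]$ for a unique premeasure $\sigma$, and $\sigma(I)\leq Ca\,h(|I|)$ for all arcs $I$. Conversely, if $\sigma(I)\leq a\,h(|I|)$ for all arcs and $|\sigma(\T)|\leq a$, then $P[\sigma]\leq Ca\log(e/\rho)$. Such premeasures are non-positive on points. Passing to complements shows that they are bounded in modulus by $Ca$.

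Functions in $\Po^t(\mu)$ satisfy $|f|^t\leq C\|f\|^t\rho^{-2-\alpha}$, so $\sigma_f$ exists if $f$ has no zeros. If $E\in\assoc$ and $\Phi\in L^t(\mu)$, then $\log^+|\Phi|$ is integrable over $E$. Hence \eqref{E:Nuf} is well defined in $[-\infty,\infty)$. It is unchanged when $f$ is multiplied by a bounded outer function.

\subsection{Necessity}

\begin{lem}[\textbf{Permanence}]\label{L:Perm}
If $f,g\in\Po^t(\mu)$ have no zeros and $f\in[g]$, then $\nu_g(E)\leq\nu_f(E)$ for all $E\in\assoc$.
\end{lem}

\begin{proof}
We may assume that $E\neq\varnothing$. Choose polynomials with $p_ng\to f$ almost everywhere and with a majorant in $L^t(\mu)$. Let $Z_n$ be the sequence of zeros of $p_n$ in $\D$. By \eqref{E:Jensen},
\[
\frac12\sum_{a\in Z_n}\rho(a)^2\leq\int_\D\log|p_ng|^2\,dA-\log|p_n(0)g(0)|^2 .
\]
We have $\log|p_ng|\leq C\log(e/\rho)$, and $\log|f|$ is harmonic. So Fatou's lemma shows that the right-hand side tends to $0$. Consequently
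\[
f_n:=p_ng\Big/\prod_{a\in Z_n}e_a\to f
\]
locally uniformly. The quotient $f_n/g$ is bounded and outer, so $\nu_{f_n}(E)=\nu_g(E)$. On $\T$ we have $|f_n|\leq|p_ng|$, whence
\[
\limsup_n\int_E\log|f_n|\,dm\leq\int_E\log|f|\,dm .
\]

By \eqref{E:Remove}, $\log|f_n|\leq C\log(e/\rho)$, and so $\sigma_{f_n}(I)\leq Ch(|I|)$ uniformly in $n$. Let $\ell$ be a component of $\T\setminus E$. Let $\ell_{x,y}$ be obtained from $\ell$ by removing end pieces of lengths $x,y\in(0,\delta)$. Then
\[
\sigma_{f_n}(\ell)\leq\sigma_{f_n}(\ell_{x,y})+2Ch(\delta).
\]
The primitives of the $\sigma_{f_n}$ are uniformly bounded, and the Fourier coefficients of $\sigma_{f_n}$ converge to those of $\sigma_f$. So the primitives converge weakly in $L^2$, modulo constants. Average the last inequality over $x$ and $y$, let $n\to\infty$, and then let $\delta\to0$. We obtain $\limsup_n\sigma_{f_n}(\ell)\leq\sigma_f(\ell)$. Since $\sum_\ell h(|\ell|)<\infty$, Fatou's lemma for series completes the proof.
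\end{proof}

Taking $g=1$, we see that $\nu_f\geq0$. A cyclic function $g$ has no zeros, and taking $f=1$ shows that $\nu_g=0$. This proves the necessity in Theorem~\ref{T:Sets}.

\subsection{A stopping problem}
Assume now that $f$ has no zeros, that $f(0)=1$, and that $\nu_f$ vanishes on $\assoc$. In place of the linear programs of \cite{Kor77,Malman}, we use the backward recursion of optimal stopping theory.

\begin{lem}\label{L:Stop}
There are bounded outer functions $\phi_N$ such that $\phi_Nf\to1$ locally uniformly, and such that, with $C$ independent of $N$,
\begin{align*}
\log|\phi_Nf|&\leq C\log(e/\rho)&&\text{in }\D,\\
\log|\phi_Nf|&\leq\log^+(1/w)+\log^+|f|&&\text{a.e. on }\{w>0\}.
\end{align*}
\end{lem}

\begin{proof}
In this proof $I$ denotes a half-open dyadic arc, of length $2^{-n(I)}$. Choose $c>0$ with $\sigma_f(I)\leq c\,n(I)|I|$ for all $I$. Fix $N$, and assign prices to arcs and points by
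\[
\pi(I)=2c(n(I)-N)^+-\frac{\sigma_f(I)}{|I|},\qquad
\pi(\zeta)=\log^+\frac1{w(\zeta)}+\log^+\frac1{|f(\zeta)|},
\]
with $\pi(\zeta)=\infty$ if $w(\zeta)=0$. Note that $\pi(I)\geq c\,n(I)-2cN$. For a family $\F$ of disjoint dyadic arcs, let $\pi_\F$ be the function equal to $\pi(I)$ on each $I\in\F$, and to $\pi(\zeta)$ at the remaining points.

\emph{Step 1: $\int\pi_\F\,dm\geq0$ for every $\F$.} We may assume that the integral is finite and that $\F\neq\{\T\}$. Let $E$ be the complement of the union of the interiors $I^\circ$, $I\in\F$. Finiteness of the integral shows that $E\in\assoc$. Since $|I|\pi(I)\geq-\sigma_f(I^\circ)$ and $\pi(\zeta)\geq-\log|f(\zeta)|$, the integral is at least $-\nu_f(E)=0$.

\emph{Step 2: there is $L>0$ such that $\int\min(\pi_\F,L)\,dm\geq-1/N$ for every $\F$.} Otherwise the inequality fails for some families $\F_k$ and levels $L_k\to\infty$. Pass to a subsequence along which each dyadic arc either eventually belongs to $\F_k$ or eventually does not. Let $\F$ consist of the arcs of the first kind. If $\zeta$ is not covered by $\F$, then the generation of the arc of $\F_k$ covering $\zeta$, when there is one, tends to infinity. So does its price. Hence $\liminf_k\min(\pi_{\F_k},L_k)\geq\pi_\F$ on all of $\T$. Fatou's lemma gives $\int\pi_\F\,dm\leq-1/N$, contrary to Step 1.

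\emph{Step 3: the construction.} Choose $n_1$ so that $\pi(I)\geq L$ whenever $n(I)\geq n_1$. For such $I$, let $V(I)$ be the mean of $\min(\pi(\zeta),L)$ over $I$, and let $d(I)=0$. For the other arcs, with halves $I_\pm$, define recursively
\[
V(I)=\min\Big(\pi(I),\frac{V(I_-)+V(I_+)}2\Big),\qquad d(I)=\frac{V(I_-)+V(I_+)}2-V(I).
\]
Then $V(I)\leq\min(\pi(I),L)$ for all $I$. If $\F$ consists of the maximal arcs with $d(I)>0$, then $V(\T)=\int\min(\pi_\F,L)\,dm\geq-1/N$. Put
\[
u(\zeta)=\min(\pi(\zeta),L)-\sum_{I\ni\zeta}d(I).
\]
This function is bounded. By backward induction, its mean over $I$ equals $V(I)-\sum_{I'\supsetneq I}d(I')$. Let $\phi_N$ be the outer function with $\log|\phi_N|=u$ on $\T$ and $\phi_N(0)>0$. The bound on $\{w>0\}$ follows from $u(\zeta)\leq\pi(\zeta)$.

The premeasure $\sigma_N=\sigma_f+u\,dm$ of $\phi_Nf$ satisfies
\[
\sigma_N(I)\leq2c(n(I)-N)^+|I|,\qquad -1/N\leq\sigma_N(\T)\leq0 .
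\]
An open arc $J$ is the union of its maximal dyadic subarcs, and at most two of them have a given length. By continuity of $\sigma_N$ and its non-positivity on points,
\[
\sigma_N(J)\leq4c\sum_{2^{-n}\leq|J|}(n-N)^+2^{-n}\leq C\min\big(h(|J|),2^{-N}\big)
\]
for every arc $J$. This gives the bound in $\D$. Passing to complements, we also get $\sup_J|\sigma_N(J)|\to0$. So $\phi_Nf\to1$ locally uniformly.
\end{proof}

\subsection{Sufficiency}
We finish by the usual absorption of small powers. Define $T$ by $1/T=1/t-1/s$. If the integer $k$ is large enough, Lemma~\ref{L:Stop} shows that the functions $|\phi_Nf|^{1/k}$ are bounded in $L^T(\mu)$. Suppose that $f^{j/k}\in[f]$ for some $1\leq j\leq k$. By Lemma~\ref{L:ARS}(i) and H\"older's inequality, the functions
\[
\phi_N^{1/k}f^{j/k}=(\phi_Nf)^{1/k}f^{(j-1)/k}\in[f]
\]
are bounded in $L^t(\mu)$. They converge locally uniformly to $f^{(j-1)/k}$, which therefore lies in $[f]$ by Corollary~\ref{C:Fatou}. Starting from $j=k$, we arrive at $1\in[f]$. This completes the proof of Theorem~\ref{T:Sets}.

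\section{The lattice of invariant subspaces}\label{S:Lattice}

\subsection{The goal}
We return to the setting of Section~\ref{S:Cyc}. By Theorem~\ref{T:Main}, the map $[f]\mapsto\Psi_f$ is well defined and is an order isomorphism onto its range. In view of Lemma~\ref{L:ARS}(ii), Theorem~\ref{T:Lattice} follows from the next two propositions. Neither of them requires $\mu(\T)>0$.

\begin{prop}\label{P:Single}
An invariant subspace $\M\neq\{0\}$ with the division property is singly generated.
\end{prop}

\begin{prop}\label{P:Range}
A function $\Psi$ is $(\mu,t)$-inner if and only if $\Psi=\Psi_f$ for some non-zero $f\in\Po^t(\mu)$.
\end{prop}

\subsection{Construction of a generator}

\begin{proof}[Proof of Proposition~\ref{P:Single}]
Choose non-zero $f_j\in\M$ with dense span and $\|f_j\|\leq2^{-j}$, and put $F=\sum_j|f_j|$. Since $F^t\leq C\sum_j2^{jt/2}|f_j|^t$, we have $F\in L^t(\mu)$ and $\N_\mu(F^t)<\infty$. Let $\omega_j$ be independent and uniformly distributed on $\T$, and put
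\[
h_\omega=\sum_j\omega_jf_j\in\M,\qquad u=\mathbb E\log|h_\omega|^t .
\]
The function $u$ is subharmonic and $u\leq t\log F$. Integrating first in $\omega_j$, we get $u\geq t\log|f_j|$.

Let $Z$ be the counting measure of the common zeros of $\M$. Write $\Delta\log|h_\omega|^t=\frac t2Z+\tau_\omega$, and put $\tau=\mathbb E\tau_\omega$. Then $\Delta(u-\Sc\tau)=\frac t2Z$. Hence
\[
u-\Sc\tau=t\log|f|
\]
for an analytic function $f$ whose zeros are exactly the common zeros of $\M$. We claim that $\M=[f]$.

\emph{Step 1: $f\in\M$.} Let $\Phi$ equal $1+\exp(B\log F)$ in $\D$ and $1+F$ on $\T$. By Lemma~\ref{L:Berezin}, $\Phi\in L^t(\mu)$. Divide $h_\omega$ successively by the factors $e_a$ which correspond to the zeros recorded in $\tau_\omega$. The quotients lie in $\M$ by the division property. They are bounded by $\Phi$, by \eqref{E:Remove} and because $|e_a|\geq1$ on $\T$. By Lemma~\ref{L:Dom}, their limit $g_\omega$ lies in $\M$ and satisfies $|g_\omega|\leq\Phi$.

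Off the common zeros, Fubini's theorem gives $\log|f(z)|=\mathbb E\log|g_\omega(z)|$. For each such $z$ we can thus find $\omega$ with $|f(z)|\leq|g_\omega(z)|$. So there is $h\in\M$ with $h(z)=f(z)$ and $|h|\leq\Phi$.

Take $T>\max(1,t)$ and $\tilde\mu=\Phi^{t-T}\mu$. The space $L^T(\tilde\mu)$ embeds continuously in $L^t(\mu)$. Hence $\M\cap L^T(\tilde\mu)$ is an invariant subspace of $L^T(\tilde\mu)$, and it has the division property. By \eqref{E:kn}, Lemma~\ref{L:Glue} applies to $f$ with $\Lambda(z)=\int\Phi^t|K_z|\,d\mu$. Thus $f\in\M$.

\emph{Step 2: $f_j\in[f]$.} Put $\lambda=|f|^t\mu$ and $\psi_r=\Sc(\tau|\{|a|\leq r\})$. The function $\psi_r$ is subharmonic, bounded above, and continuous near $\T$. By \eqref{E:Remove}, $|f|^te^{\psi_r}\leq e^{Bu}$, and so
\[
\N_\mu(|f|^te^{\psi_r})\leq e^\kappa\N_\mu(F^t).
\]
Let $O_r$ be outer with $|O_r|^t=e^{\psi_r}$ on $\T$. Then $|O_r|^te^{-\psi_r}\to1$ uniformly at $\T$. Applying \eqref{E:Limsup} to $fO_r$, we find that $\int e^{\psi_r}d\lambda$ is bounded in $r$. By Lemma~\ref{L:Major}, so is $\N_\lambda(e^{\psi_r})$. As $r\to1$ we have $\psi_r\to\Sc\tau\geq t\log|f_j/f|$. Fatou's lemma gives $\N_\lambda(|f_j/f|^t)<\infty$, and $f_j\in[f]$ by Proposition~\ref{P:Space}.
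\end{proof}

\subsection{Boundary values of the potential}
If $\tau=qe^\Psi$, then the integral in (I4) equals $\Ac\tau(\zeta)$. Since $|1-\bar a\zeta|\leq2|1-\bar ar\zeta|$, dominated convergence and Fatou's lemma show that
\begin{equation}\label{E:Alim}
\Ac\tau(r\zeta)\to\Ac\tau(\zeta)\in[0,\infty]\quad\text{as }r\to1,\qquad\zeta\in\T .
\end{equation}

\begin{lem}\label{L:Boundary}
The function $U_\mu$ satisfies \textup{(I3)} and \textup{(I4)}.
\end{lem}

\begin{proof}
Put $X=e^{-U_\mu}$. Then $\Delta X\geq-q$, so $P[w]+G[q]-X$ is superharmonic. It is non-negative by Lemma~\ref{L:Major}. Hence $X$ has radial limits $w^*\leq w$ almost everywhere. The convergence holds also in $L^1(dm)$, since this is true for the majorant $P[w]+G[q]$. Applying \eqref{E:Limsup} to bounded outer functions, we get $w\leq Cw^*$.

Next, $X_\epsilon=\exp(U^\epsilon_\mu-2U_\mu)$ satisfies $X_\epsilon\leq X$ and $\Delta X_\epsilon\geq-2q$. Its radial limit, almost everywhere and in $L^1(dm)$, is $(w^*)^2/(w+\epsilon)$. Therefore
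\[
X_\epsilon\leq P\big[(w^*)^2/(w+\epsilon)\big]+2G[q].
\]
Let $\epsilon\to0$, and then take radial limits. On $\{w>0\}$ we obtain $w^*\leq(w^*)^2/w$. Since $0<w^*\leq w$ there, (I3) follows.

Finally, use \eqref{E:Canon} with $\Psi=U_\mu$, and write $e^u=|g|^t$ with $g$ analytic. Then $g\in\Po^t(\mu)$ by Proposition~\ref{P:Space}, and
\[
e^{-\Ac\tau}\leq|g|^te^{-U_\mu}\leq P[|g|^tw]+G[|g|^tq].
\]
The right-hand side tends radially to $0$ almost everywhere on $\{w=0\}$. By \eqref{E:Alim}, this proves (I4).
\end{proof}

\subsection{Identification of the inner potentials}

\begin{proof}[Proof of Proposition~\ref{P:Range}]
The function $\Psi_f$ satisfies (I1) by its definition, and (I2) by Theorem~\ref{T:Main}. It satisfies (I3) and (I4) by Lemma~\ref{L:ARS}(i) and Lemma~\ref{L:Boundary}, applied to $|f|^t\mu$.

Conversely, let $\Psi$ be $(\mu,t)$-inner. Put $\tau=qe^\Psi$ and $V=\Sc\tau$. By (I1), $\Psi-V=t\log|f|$ for an analytic $f$. By \eqref{E:Canon}, (I2) and Proposition~\ref{P:Space}, $f\in\Po^t(\mu)$. Put $\lambda=|f|^t\mu$, $Q=|f|^tq$ and $W=|f|^tw$. Then
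\[
\Delta V=Qe^V,\qquad V\geq-\kappa,\qquad e^{-V(r\zeta)}\to W(\zeta)\ \text{ a.e.}
\]
The limit follows from (I3) where $w>0$, and from (I4), \eqref{E:SA} and \eqref{E:Alim} where $w=0$. We must show that $V=U_\lambda$.

\emph{Step 1: $U_\lambda\leq V$.} The function $(U^\epsilon_\lambda-V)^+$ is bounded and subharmonic, with radial limits zero almost everywhere. So it vanishes.

\emph{Step 2: $V-U_\lambda$ is bounded.} For $1/2<r<1$ put $\tau_r=\tau|\{|a|>r\}$ and $V_r=\Sc(\tau-\tau_r)$. Then $V_r$ is continuous on $\cD$, and $V_r\leq V-\Ac\tau_r+\kappa$ by \eqref{E:SA}. With $Y_r=G[Qe^{V_r}1_{\{|a|>r\}}]$, it follows that
\[
V_r-\kappa-\log2-Y_r
\]
is a subsolution for $\lambda$. On $\T$ we have $e^{V_r-\kappa}(W+\epsilon)\leq2$ for small $\epsilon$. By Lemma~\ref{L:Basic}(i), this subsolution is at most $U_\lambda$.

Fix $z$ and let $r\to1$. Then $V_r(z)\to V(z)$. Also $\log|b_a(z)|^{-2}\leq\rho(a)|b_z'(a)|/|b_a(z)|^2$, so
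\[
Y_r(z)\leq(1+o(1))e^\kappa\int|b_z'|e^{-\Ac\tau_r}\rho\,d\tau_r\leq8e^\kappa+o(1),
\]
by Lemma~\ref{L:Jones} with $\psi=\log|b_z'|$. This proves the claim.

\emph{Step 3: equality.} The bounded function $D=V-U_\lambda\geq0$ satisfies $\Delta D=(1-e^{-D})\Delta V$. For $\eta>0$ put
\[
D_\eta=D-\eta-(1-e^{-\eta})(V+\kappa).
\]
Where $D_\eta>0$ we have $D>\eta$, and hence $\Delta D_\eta\geq0$. So $D_\eta^+$ is bounded and subharmonic. Along almost every radius ending in $\{w>0\}$ we have $D\to0$, by Lemma~\ref{L:Boundary}. Along almost every other radius we have $V\to\infty$. Hence $D_\eta^+=0$, and letting $\eta\to0$ gives $D=0$.
\end{proof}

\section{Rapidly decreasing weights}\label{S:Counter}

\subsection{The goal}
We prove Theorem~\ref{T:Counter}. Let $v$ be as in that theorem, and let $\|\cdot\|_t$ be the norm or quasi-norm of $L^t(v\,dA)$. With $\hat t=\min(1,t)$, the quantity $\|\cdot\|_t^{\hat t}$ satisfies the triangle inequality. Since $v$ is radial, $\Po^t(v\,dA)$ consists of all analytic functions in $L^t(v\,dA)$.

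We construct $f$ so that $|f|v$ has narrow peaks on a sparse sequence of circles. A multiplier can cancel a peak by vanishing there, and the price of these zeros depends on $t$. Put
\[
x=e^{-\gamma},\qquad Q_N(z)=\frac{1-z^N/x}{1-xz^N},
\]
so that $|Q_N|\leq1/x$ in $\D$.

\subsection{The building block}

\begin{lem}\label{L:Block}
Let $F$ be a zero-free entire function, and let $\delta>0$. There are zero-free entire functions $\phi_N$, with $\log\phi_N\to0$ locally uniformly in $\D$, which have the following properties as $N\to\infty$:
\begin{enumerate}[(a)]
\item $\int|\phi_N^{1/t}Q_N-1|^tv\,dA\to0$,
\item $\int|F|\,|\phi_N^{1/t}-1|^tv\,dA\leq C\delta$ for large $N$,
\item $|F\phi_N|v\geq c\,\delta N^{1+\gamma}$ on the disks of radius $N^{-1-\gamma/2}$ about the roots of $z^N=x$, for large $N$,
\item $\log|F\phi_N|\leq-\gamma^{-\gamma}N^\gamma$ at the roots of $z^N=-x$, for large $N$.
\end{enumerate}
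Parts (a) and (b) hold uniformly for $t$ in compact subsets of $(0,t_0]$. The constants $c,C>0$ depend only on $\gamma$ and $t_0$.
\end{lem}

\begin{proof}
Choose a Laurent polynomial $k$ with $|k-\log(\delta/|F|)|\leq1$ on $\T$. Write $\omega=z^N/x=e^{\gamma-y+i\theta}$, where $y>0$. For large $N$, the function
\[
\log\phi_N=\omega\big(\gamma^{-\gamma}N^\gamma+(1+\gamma)\log N+k(z)\big)
\]
is a polynomial. It tends to $0$ locally uniformly, and (d) holds. We have
\begin{equation}\label{E:Bump}
\log(|\phi_N|v)=-N^\gamma H+\Re\big(\omega((1+\gamma)\log N+k)\big),
\end{equation}
where
\[
H=y^{-\gamma}\big(1-(y/\gamma)^\gamma e^{\gamma-y}\cos\theta\big).
\]
The function $(y/\gamma)^\gamma e^{\gamma-y}$ tends to $0$ at $0$ and at $\infty$. Its only critical point is a non-degenerate maximum at $y=\gamma$, with value $1$. Therefore
\[
H\asymp y^{-\gamma}|1-\omega|^2,\qquad y^{-\gamma}\geq\gamma^{-\gamma}|\omega| .
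\]

Let $\Omega_N=\{z:|1-\omega|\leq N^{-\gamma/4}\}$. Off $\Omega_N$ we have $N^\gamma H\geq cN^{\gamma/2}|\omega|$. So \eqref{E:Bump} is non-positive there if $|z|\geq1/2$ and $N$ is large. By bounded convergence, the contribution of $\D\setminus\Omega_N$ to the integrals in (a) and (b) tends to $0$.

On $\Omega_N$ we have $1-|z|\asymp1/N$. For large $N$, \eqref{E:Bump} gives there
\[
|F\phi_N|v\asymp\delta N^{1+\gamma}e^{-N^\gamma H},\qquad H\asymp|1-\omega|^2 .
\]
This implies (c). The set $\Omega_N$ has $N$ components, and $dA(z)\asymp N^{-2}dA(\omega)$ on each. Hence $\int_{\Omega_N}|F\phi_N|v\,dA\leq C\delta$. As the area of $\Omega_N$ tends to $0$, we get (b). We also get (a), because $Q_N\to0$ uniformly on $\Omega_N$.
\end{proof}

\subsection{The construction}
Put $\epsilon=x^{t_0}$, $f_0=1$ and $N_0=2$. Given $f_{j-1}$, apply Lemma~\ref{L:Block} with $F=f_{j-1}$ and $\delta=\epsilon^j$. For an integer $N_j\geq N_{j-1}^3$, put $f_j=f_{j-1}\phi_{N_j}$ and $r_j=1-N_j^{-2}$. For $1\leq n\leq j$ let
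\[
g_{n,j}=(f_j/f_{n-1})^{1/t}\prod_{i=n}^jQ_{N_i},\qquad g_{n,n-1}=1 .
\]
We take $N_j$ so large that the following hold.
\begin{itemize}
\item $|\log\phi_{N_j}|\leq2^{-j}$ for $|z|\leq r_{j-1}$.
\item Statements (c) and (d) hold, and their disks and points lie in $\{|z|<r_j\}$.
\item For $1/j\leq t\leq t_0$ and $n\leq j$,
\[
\|g_{n,j}-g_{n,j-1}\|_t^{\hat t}\leq2^{-j},\qquad\|f_j^{1/t}-f_{j-1}^{1/t}\|_t^t\leq C\epsilon^j .
\]
\end{itemize}
Then $f=\lim_jf_j$ has no zeros, and $e^{-1}\leq|f/f_j|\leq e$ for $|z|\leq r_j$. For $t\leq t_0$ and $j\geq1/t$ we have $\|f^{1/t}-f_j^{1/t}\|_t^t\leq C_t\epsilon^j$. In particular $f\in L^1(v\,dA)$.

\subsection{Cyclicity for $t<t_0$}
Fix $n\geq1/t$. The function $h_j=f_{n-1}^{-1/t}\prod_{i=n}^jQ_{N_i}$ is bounded by $C_{n,t}x^{-j}$, and $h_jf_j^{1/t}=g_{n,j}$. Hence
\[
\|h_jf^{1/t}-g_{n,j}\|_t^t\leq C_{n,t}'\,x^{j(t_0-t)}\to0,\qquad j\to\infty .
\]
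Also $\|g_{n,j}-1\|_t^{\hat t}\leq2^{1-n}$. Since $n$ may be arbitrarily large, $1\in[f^{1/t}]$.

\subsection{Non-cyclicity for $t>t_0$}
Let $p$ be a polynomial with $\|pf^{1/t}\|_t\leq2$. The constants below do not depend on $p$ or $j$. Write $N=N_j$, and let $a$ run through the roots of $a^N=x$. By (c) and the sub-mean value property,
\[
\frac1N\sum_a|p(a)|^t\leq C\epsilon^{-j}.
\]
The Lagrange polynomials $\ell_a(z)=N^{-1}\sum_{i=0}^{N-1}(z/a)^i$ satisfy $\sum_a|\ell_a|^2\leq x^{-2}$ on $\T$ and $\int_\T|\ell_a|^2dm\leq x^{-2}/N$, by Parseval's identity. Fix an integer $d\geq2/\hat t$, and put $L=\sum_ap(a)\ell_a^d$. Then $L(a)=p(a)$ for every $a$. On $\T$ we have $|L|^t\leq C\sum_a|p(a)|^t|\ell_a|^2$, by subadditivity if $t\leq1$ and by Jensen's inequality if $t>1$. Thus
\[
\int_\T|L|^t\,dm\leq C\epsilon^{-j}.
\]

Since $t>t_0$, we can choose $x'$ with $x<x'<\epsilon^{1/t}$. The function $p-L$ is divisible by
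\[
\Theta(z)=\frac{x_j-(z/r_j)^N}{1-x_j(z/r_j)^N},\qquad x_j=x/r_j^N,
\]
which is unimodular on $|z|=r_j$. As $j\to\infty$ we have $x_j\to x$ and $(r_{j-1}/r_j)^{N_j}\to0$. So $|\Theta|\leq x'$ on $|z|=r_{j-1}$ for large $j$. The integral means of $(p-L)/\Theta$ increase with the radius. Therefore the quantities $M_j=(\int_\T|p(r_j\zeta)|^tdm)^{\hat t/t}$ satisfy
\[
M_{j-1}\leq(x')^{\hat t}M_j+C\epsilon^{-j\hat t/t}
\]
for large $j$. The sequence $\{M_j\}_j$ is bounded, because $p$ is a polynomial. Iterating the inequality and summing a geometric series, we obtain
\[
\int_\T|p(r_j\zeta)|^t\,dm(\zeta)\leq C\epsilon^{-j}
\]
for all large $j$.

If $f^{1/t}$ were cyclic, a sequence of such polynomials would converge locally uniformly to $f^{-1/t}$. We would get $\int_\T|f(r_j\zeta)|^{-1}dm\leq C\epsilon^{-j}$. By the Poisson formula, $|f|^{-1}\leq CN_j\epsilon^{-j}$ at the roots of $z^{N_j}=-x$. But (d) gives $|f|^{-1}\geq\exp(\gamma^{-\gamma}N_j^\gamma-1)$ at these points. This is a contradiction for large $j$, and Theorem~\ref{T:Counter} is proved.

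\end{document}
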